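\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sums of two theta functions]
{\bf On minima of sums of two theta functions: a short proof of the Luo--Wei theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $z=x+iy$ with $y>0$, put
$\theta(s;z)=\sum_{m,n\in\Z}e^{-\pi s|mz+n|^2/y}$. Luo and Wei found, for every
$\rho\ge0$, the minimizers of
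\[
\theta(2;\tfrac{z+1}{2})+\rho\,\theta(1;z)\qquad\text{and}\qquad
\theta(1;\tfrac{z+1}{2})+\rho\,\theta(2;z).
\]
As $\rho$ grows, the optimal lattice is first rectangular, then square, then
rhombic, and it tends to the hexagonal lattice. We give a short proof of the full
result. On the imaginary axis all four theta functions are algebraic multiples of
one function, and the monotonicity that is needed follows from the differential
equation of that function. The proof also gives the thresholds in closed form in
terms of $\Gamma(1/4)$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Write $z=x+iy$ for a point of the upper half plane $\HH$. For $s>0$, the Gaussian
energy of the lattice $\Z\oplus z\Z$, rescaled to unit density, is
\[
\theta(s;z)=\sum_{(m,n)\in\Z^2}e^{-\frac{\pi s}{y}|mz+n|^2}.
\]
Montgomery \cite{Mon} showed that it is smallest at the hexagonal point
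$z_0=\frac12+i\frac{\sqrt3}{2}$. When two lattices compete, other shapes appear.
This was predicted for Bose--Einstein condensates by Mueller--Ho \cite{MH}, and
proved for a Coulomb energy by Luo--Ren--Wei \cite{LRW}. The Gaussian problem
concerns the functionals
\[
\W_{j,\rho}(z):=\theta\big(3-j;\tfrac{z+1}{2}\big)+\rho\,\theta(j;z),
\qquad j=1,2,\quad \rho\ge0,
\]
which are invariant under the group $\mathcal G_2$ generated by $z\mapsto-1/z$,
$z\mapsto z+2$ and $z\mapsto-\bar z$. Set
\[
\Omega_{ea}:=\{iy:1\le y\le\sqrt3\},\qquad
\Omega_{eb}:=\{z\in\HH:|z|=1,\ 0\le x<\tfrac12\}.
\]
Our purpose is to give a short proof of the main theorem of Luo--Wei \cite{LW}.
It is the case $j=1$ below, and $j=2$ is their conjugate problem.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{LW}}]\label{Th1}
Let $j\in\{1,2\}$. For each $\rho\ge0$ the minimizers of $\W_{j,\rho}$ on $\HH$
form exactly one $\mathcal G_2$-orbit. This orbit has a representative
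$z_{j,\rho}$ which is continuous in $\rho$, and there are thresholds
$0<\sigma_{j,a}<\sigma_{j,b}$ with the following properties.
\begin{itemize}
\item[(1)] On $[0,\sigma_{j,a}]$, the point $z_{j,\rho}$ descends $\Omega_{ea}$
strictly monotonically from $i\sqrt3$ to $i$.
\item[(2)] On $[\sigma_{j,a},\sigma_{j,b}]$, we have $z_{j,\rho}=i$.
\item[(3)] On $[\sigma_{j,b},\infty)$, the point $z_{j,\rho}$ traverses
$\Omega_{eb}$ strictly monotonically, starting at $i$ and tending to $z_0$.
\end{itemize}
\end{theorem}

To locate the thresholds and the minimizers, define
\[
P_j(y):=\theta(j;iy),\qquad Q_j(y):=\theta\big(3-j;\tfrac{1+iy}{2}\big),\qquad
R_j(y):=-\frac{Q_j'(y)}{P_j'(y)},
\]
and, with $c:=64\pi^4/\Gamma(\frac14)^8=0.2088001\cdots$,
\begin{equation}\label{rho}
\rho_1:=\frac{1+c}{2\sqrt2\,(1-c)}-\frac12=0.040161\cdots,\qquad
\rho_2:=\frac{2\sqrt2\,c}{1-c-\sqrt2\,c}=1.190889\cdots.
\end{equation}

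\begin{theorem}\label{Th2}
The thresholds are $\sigma_{j,a}=\rho_j$ and $\sigma_{j,b}=1/\rho_{3-j}$. For
$0\le\rho<\rho_j$, the equation $R_j(y)=\rho$ has exactly one solution
$y_{j,\rho}>1$, it satisfies $\frac{d}{d\rho}y_{j,\rho}<0$, and
$z_{j,\rho}=iy_{j,\rho}$. For $\rho>1/\rho_{3-j}$,
\[
z_{j,\rho}=\frac{y^2-1+2iy}{y^2+1}\qquad\text{with } y=y_{3-j,1/\rho}.
\]
\end{theorem}

Both theorems rest on the next one, which is the hardest step in \cite{LW}.

\begin{theorem}\label{Th3}
For $j=1,2$ we have $P_j'>0$ and $R_j'<0$ on $(1,\infty)$. Moreover
\[
R_j(\sqrt3)=0,\qquad \lim_{y\downarrow1}R_j(y)=-\frac{Q_j''(1)}{P_j''(1)}=\rho_j .
\]
\end{theorem}

Since $R_j(1/y)=R_j(y)$, Theorems \ref{Th2} and \ref{Th3} recover
\cite[Theorems 1.4 and 1.5]{LW}. The closed forms \eqref{rho} appear to be new.

\begin{remark}
We follow the numbering of the arXiv version of \cite{LW}. The thresholds are
defined there by $Q_j''(1)+\rho_jP_j''(1)=0$, so they are the same as ours. (The
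function $\mathcal Y$ there is $2Q_1$, and must be halved in the formulas for
$\rho_1$ and $y_{1,\rho}$.) The printed decimals $\rho_1=0.040166\cdots$,
$\rho_2=1.190861\cdots$ and their reciprocals are slightly inaccurate. For
instance, \eqref{rho} gives $\sigma_{1,b}=0.839708\cdots$ in place of
$0.83972\cdots$. Our values agree with the constants $\alpha_1,\alpha_2$ printed in
the same paper; see Section 2.
\end{remark}

As far as we know, \cite{LW} contains the only earlier proof of Theorem \ref{Th1}.
Luo--Wei--Zou \cite{LWZ} build on its estimates to treat two theta functions with
the same parameter $s$, and the recent proof of the Mueller--Ho conjecture
\cite{LW2} quotes the theorem as an input. In \cite{LW}, Theorem \ref{Th3} is proved
separately for each $j$, by truncating theta series, bounding the errors up to the
fourth derivative, and checking signs numerically on subintervals. The reduction to
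one variable uses a further estimate near a cusp, with four cases.

Here both cases of Theorem \ref{Th3} come from a single fact: $1/\theta(1;iy)$ is a
concave function of $\sqrt{kk'}$, where $k,k'$ are the elliptic moduli. We read this
off a differential equation, with no series estimates. We also show that no
minimizer lies near the cusp. After that, the reduction to one variable needs only
the first Fourier term and two lines of arithmetic.

Several ideas are taken from earlier work. The duality between $\W_{1,\rho}$ and
$\W_{2,1/\rho}$, its use to split the range of $\rho$, and the quotients $R_j$ come
from \cite{LW} (for the duality see also \cite{LRW}). Controlling $\partial_x\theta$
by a leading Fourier term goes back to \cite{Mon}. Faulhuber \cite{Fau} used the
elliptic modulus to study theta functions of rectangular lattices. No result of
these papers is assumed below. We use only Poisson summation and the classical
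identities stated in Section 3.

\section{Application to the Mueller--Ho functional}

If one vortex lattice is centered in the cells of the other, the energy of
\cite{MH} is
\[
\mathcal E_\alpha(z)=\sum_{m,n}\big(1+\alpha(-1)^{m+n}\big)e^{-\frac\pi y|mz+n|^2},
\qquad 0<\alpha\le1 .
\]
The terms of $\theta(1;z)$ with $m+n$ even add up to $\theta(2;\frac{z+1}2)$. Hence
$\mathcal E_\alpha=2\alpha\W_{1,\rho}$ with $\rho=\frac{1-\alpha}{2\alpha}$, and
Theorems \ref{Th1} and \ref{Th2} give the following.

\begin{corollary}
The minimizer of $\mathcal E_\alpha$ is rhombic for $0<\alpha<\alpha_1$, square for
$\alpha_1\le\alpha\le\alpha_2$, and rectangular for $\alpha_2<\alpha\le1$, where
\[
\alpha_1=\frac{\sqrt2\,c}{1-c}=0.37321550\cdots,\qquad
\alpha_2=\frac{\sqrt2\,(1-c)}{1+c}=0.92564969\cdots .
\]
\end{corollary}

These decimals match those in \cite{LW,LW2}.

Section 3 collects the symmetries and classical formulas. Section 4 treats the
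derivatives off the imaginary axis, Section 5 proves Theorem \ref{Th3}, and
Section 6 deduces Theorems \ref{Th1} and \ref{Th2}.

\section{Some preliminaries}

The function $\theta(s;\cdot)$ is invariant under $z\mapsto z+1$, $z\mapsto-1/z$ and
$z\mapsto-\bar z$, since these maps permute its terms. The map $z\mapsto1-1/z$ fixes
$z_0$ and acts on the tangent plane there as a rotation of order three, so
\begin{equation}\label{crit}
\nabla\theta(s;z_0)=0 .
\end{equation}
Poisson summation in $n$ gives
\begin{equation}\label{Fourier}
\theta(s;z)=\sqrt{\frac ys}\sum_{m,n}e^{-\pi y(sm^2+n^2/s)}\cos(2\pi mnx).
\end{equation}
Applied to the terms with $m=0$ alone, it gives
\begin{equation}\label{lower}
\theta(s;z)\ge\sum_n e^{-\pi sn^2/y}\ge\sqrt{y/s}.
\end{equation}

Put
\[
\D:=\{z\in\HH:0\le x\le1,\ |z|\ge1\},\qquad z^*:=\frac{\bar z+1}{\bar z-1}.
\]
Every $\mathcal G_2$-orbit meets $\D$: take a point of maximal height in the orbit,
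and translate and reflect it into $0\le x\le1$. The map $z\mapsto z^*$ is the
inversion in the circle $|z-1|=\sqrt2$, so it is an involution of $\HH$.

\begin{lemma}\label{Ldual}
\begin{itemize}
\item[(1)] We have $\theta(s;\frac{z+1}2)=\theta(s;z^*)$. The functionals
$\W_{j,\rho}$ are $\mathcal G_2$-invariant, and
\begin{equation}\label{dual}
\W_{j,\rho}(z^*)=\rho\,\W_{3-j,1/\rho}(z)\qquad(\rho>0).
\end{equation}
\item[(2)] We have $\D^*=\D$. If $z\in\D$ and $y<\frac45$, then
$\Im z^*>\frac{8}{5y}>2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) With $w=\frac{z+1}2$ we have $-\overline{z^*}=-1-\frac1{w-1}$. This gives the
first identity, and \eqref{dual} follows. The maps $z\mapsto z+2$ and
$z\mapsto-\bar z$ send $w$ to $w+1$ and $1-\bar w$, while $(-1/z)^*=-1/z^*$. This
gives the invariance.

(2) The first claim follows from
\[
\Re z^*=\frac{|z|^2-1}{|z-1|^2}=1-\frac{2(1-x)}{|z-1|^2},\qquad
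|z^*|=\frac{|z+1|}{|z-1|}.
\]
If $z\in\D$ and $y<\frac45$, then $0\le1-x\le1-\sqrt{1-y^2}<\frac y2$. Hence
$\Im z^*=2y/|z-1|^2>\frac8{5y}$.
\end{proof}

Finally we state the classical facts that we need; see \cite[Chapters 1 and 2]{BB}.
The Jacobi theta functions
\[
\vartheta_2(y)=\sum_{n\in\Z}e^{-\pi(n+\frac12)^2y},\quad
\vartheta_3(y)=\sum_{n\in\Z}e^{-\pi n^2y},\quad
\vartheta_4(y)=\sum_{n\in\Z}(-1)^ne^{-\pi n^2y}
\]
satisfy the following identities, in which an omitted argument is $y$:
\begin{gather}
\vartheta_3(1/y)=\sqrt y\,\vartheta_3,\qquad \vartheta_4(1/y)=\sqrt y\,\vartheta_2,
\label{Jacobi}\\
2\vartheta_3(2y)^2=\vartheta_3^2+\vartheta_4^2,\qquad
\vartheta_3(y/2)^2=\vartheta_3^2+\vartheta_2^2. \label{Landen}
\end{gather}
The moduli $k=\vartheta_2^2/\vartheta_3^2$ and $k'=\vartheta_4^2/\vartheta_3^2$
satisfy $k^2+k'^2=1$. The map $y\mapsto\lambda:=k^2$ is a decreasing diffeomorphism
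of $(0,\infty)$ onto $(0,1)$ with $\lambda(1)=\frac12$. With
$F={}_2F_1(\frac12,\frac12;1;\cdot)$, one has
\begin{equation}\label{f12}
f_1:=\vartheta_3^2=F(\lambda),\qquad f_2:=y\,\vartheta_3^2=F(1-\lambda).
\end{equation}
In terms of $\delta:=\lambda(1-\lambda)\frac d{d\lambda}$, the hypergeometric
equation and Legendre's relation read
\begin{equation}\label{Legendre}
\delta^2f_j=\tfrac14\lambda(1-\lambda)f_j,\qquad
f_2\,\delta f_1-f_1\,\delta f_2=\frac1\pi .
\end{equation}
Lastly $\vartheta_3(1)^2=\Gamma(\frac14)^2/(2\pi^{3/2})$, so that
\begin{equation}\label{c}
c=\frac4{\pi^2\vartheta_3(1)^8}<\frac4{\pi^2}<\sqrt2-1 .
\end{equation}

\section{Monotonicity of $\theta(s;z)$ and $\W_{j,\rho}(z)$}

\begin{lemma}\label{Lvert}
For $s>0$, $y\ge1$ and all $x$, we have
$\partial_y\theta(s;x+iy)\ge\partial_y\theta(s;iy)$.
\end{lemma}

\begin{proof}
By \eqref{Fourier}, the difference $\theta(s;iy)-\theta(s;x+iy)$ is a sum of
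nonnegative multiples of functions $\sqrt y\,e^{-ay}$ with $a\ge2\pi$. Each of these
decreases on $[1,\infty)$.
\end{proof}

From now on $\kappa_1:=\frac16$ and $\kappa_2:=6$.

\begin{proposition}\label{Phor}
If $0\le\rho\le\kappa_j$, $0<x<1$ and $y\ge\frac45$, then
$\partial_x\W_{j,\rho}(z)>0$.
\end{proposition}

\begin{proof}
Let $S(a):=\sum_{n\ge1}n^2e^{-\pi a(n^2-1)}$. Differentiate \eqref{Fourier}, keep the
terms with $|m|=|n|=1$, and use $|\sin2\pi mnx|\le|mn|\,|\sin2\pi x|$ in the others.
For all $z\in\HH$ this gives
\begin{gather*}
\partial_x\theta(s;z)=-8\pi\sqrt{y/s}\;e^{-\pi y(s+1/s)}(\sin2\pi x+E),\\
|E|\le\big(S(sy)S(y/s)-1\big)|\sin2\pi x| .
\end{gather*}
We apply this at $\frac{z+1}2$ and at $z$. Since $|\sin2\pi x|\le2\sin\pi x$,
\begin{align*}
\frac{\partial_x\W_{1,\rho}}{2\pi\sqrt y\,e^{-5\pi y/4}\sin\pi x}
&\ge2-S(y)S(y/4)-8\rho\,e^{-3\pi y/4}S(y)^2,\\
\frac{\partial_x\W_{2,\rho}}{4\pi\sqrt{y/2}\,e^{-\pi y}\sin\pi x}
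&\ge2-S(y/2)^2-4\rho\,e^{-3\pi y/2}S(2y)S(y/2).
\end{align*}
For $a\ge\frac15$, each term of $S(a)$ after the second is at most
$\frac94e^{-\pi}<\frac1{10}$ times the preceding one, so
$S(a)\le1+\frac{40}9e^{-3\pi a}$. For $y\ge\frac45$ we have $e^{-3\pi y/4}<0.155$.
Hence $S(y/4)<1.7$, $S(y/2)<1.11$ and $S(2y)<S(y)<1.01$. The two right-hand sides
therefore exceed, respectively,
\begin{gather*}
2-1.01\cdot1.7-\tfrac86\cdot0.155\cdot1.01^2>0.07,\\
2-1.11^2-24\cdot0.155^2\cdot1.01\cdot1.11>0.12 .\qedhere
\end{gather*}
\end{proof}

\section{The behavior of $\W_{j,\rho}(z)$ on the $y$-axis}

In this section we prove Theorem \ref{Th3}. Put
\[
X:=\sqrt y\,\vartheta_3^2,\qquad g:=\sqrt{kk'},\qquad h:=k+k'=\sqrt{1+2g^2}.
\]

\begin{lemma}\label{Lfour}
We have
\[
P_1=X,\qquad Q_1=\frac{1+g}2X,\qquad P_2=\frac{1+h}{2\sqrt2}X,\qquad
Q_2=\frac h{\sqrt2}X .
\]
\end{lemma}

\begin{proof}
By \eqref{Fourier}, $P_j=\sqrt{y/j}\,\vartheta_3(jy)\vartheta_3(y/j)$. This gives
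$P_1$. It also gives $P_2$, by \eqref{Landen} and the identity
$2(1+k)(1+k')=(1+h)^2$. From the definition of $\theta$ and \eqref{Jacobi},
\begin{align*}
Q_1=\sum_{l\equiv m\ (\mathrm{mod}\ 2)}e^{-\pi m^2y-\pi l^2/y}
&=\tfrac12\big(\vartheta_3(y)\vartheta_3(1/y)+\vartheta_4(y)\vartheta_4(1/y)\big)\\
&=\tfrac12\sqrt y\,(\vartheta_3^2+\vartheta_2\vartheta_4).
\end{align*}
For $Q_2$, use \eqref{Fourier} and write $(m,n)=(a+b,a-b)$, where $(a,b)$ runs over
$\Z^2\cup(\Z+\frac12)^2$. The sign $(-1)^{mn}$ is $(-1)^{a+b}$ on the first set and
$1$ on the second, so
\[
Q_2=\sqrt{y/2}\sum_{m,n}(-1)^{mn}e^{-\pi y(m^2+n^2)/2}
=\sqrt{y/2}\,(\vartheta_4^2+\vartheta_2^2).\qedhere
\]
\end{proof}

We now take $u:=\log g$ as the variable, write a dot for $d/du$, and set
\[
t:=4e^{4u}=4\lambda(1-\lambda)=1-(1-2\lambda)^2,\qquad N:=X^2=f_1f_2 .
\]
As $y$ runs from $1$ to $\infty$, $u$ runs from $u_0:=-\frac12\log2$ to $-\infty$,
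and $t$ from $1$ to $0$. We have $u'(y)<0$ for $y>1$, while $u'(1)=0$ and
$u''(1)<0$. By \eqref{f12}, $N$ is an even analytic function of $1-2\lambda$, hence
analytic in $t$ at $t=1$. Thus $N$ is a smooth function of $u$ on $(-\infty,u_0]$,
endpoint included.

\begin{lemma}\label{Lode}
On $(-\infty,u_0]$,
\begin{equation}\label{ode}
(1-t)\big(2N\ddot N-\dot N^2\big)-4tN(\dot N+N)=-\frac{16}{\pi^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Legendre}, $\delta^2N=2\,\delta f_1\,\delta f_2+\frac t8N$, and so
\[
2N\delta^2N-(\delta N)^2=\frac t4N^2-(f_2\,\delta f_1-f_1\,\delta f_2)^2
=\frac t4N^2-\frac1{\pi^2}.
\]
Since $\delta u=\frac{1-2\lambda}4$ and $\delta^2u=-\frac t8$, we have
$(\delta N)^2=\frac{1-t}{16}\dot N^2$ and
$\delta^2N=\frac{1-t}{16}\ddot N-\frac t8\dot N$. Substitution gives \eqref{ode}.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{Lkey}
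Let $\nu:=-\dot N/N$ and $Z:=3\ddot N+6\dot N+4N$. Then $\nu(u_0)=1-c$, and on
$(-\infty,u_0]$
\[
0<\nu<1,\qquad Z\ge0,\qquad \ddot N>0 .
\]
\end{lemma}

\begin{proof}
Let $M:=\dot N+N$. At $u_0$ we have $t=1$ and $N=\vartheta_3(1)^4$, so \eqref{ode}
and \eqref{c} give $M=cN>0$ there. Thus $\nu(u_0)=1-c$. If $M$ had a zero, then
$\dot M\ge0$ at its largest zero. But at any zero of $M$, equation \eqref{ode} gives
$2\ddot N<N$, whence $\dot M=\ddot N-N<0$. Therefore $M>0$, that is, $\nu<1$.

Differentiating \eqref{ode}, with $\dot t=4t$, and dividing by $2N$, we get
\begin{equation}\label{Clausen}
(1-t)\dddot N=2tZ .
\end{equation}
Hence, for $u<u_0$,
$\dot Z=3\dddot N+2Z-8M=\big(\frac{6t}{1-t}+2\big)Z-8M$, or
\[
\frac d{du}\Big(e^{-2u}(1-t)^{3/2}Z\Big)=-8e^{-2u}(1-t)^{3/2}M<0 .
\]
The function being differentiated vanishes at $u_0$. So $Z>0$ for $u<u_0$, and by
\eqref{Clausen} the function $\ddot N$ is strictly increasing.

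If $\ddot N\le0$ at some point, then $\ddot N$ would stay below a negative constant
near $-\infty$, which is impossible because $N>0$. Hence $\ddot N>0$. Finally
$\dot N\le\dot N(u_0)<0$, that is, $\nu>0$.
\end{proof}

\begin{remark}
Equation \eqref{Clausen} is Clausen's classical equation for products of
hypergeometric functions. The bounds $0<\nu<1$ express the monotonicity of $KK'$ and
$\sqrt{kk'}\,KK'$, where $K,K'$ are the complete elliptic integrals. Results of this
kind are well known; see \cite{AVV,FS,Mon}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Th3}]
We have $\dot X=-\frac\nu2X<0$, $\dot g=g$ and $\dot h=2g^2/h$. Define
\[
T:=-\frac1{\dot X}\frac{d(gX)}{du}=g\Big(\frac2\nu-1\Big)>0,\qquad
U:=-\frac1{\dot X}\frac{d(hX)}{du}=\frac{2gT-1}h .
\]
Since $\dot\nu=\nu^2-\ddot N/N$, Lemma \ref{Lkey} gives
\begin{align*}
\dot T&=\frac g{\nu^2}\Big(\frac{2\ddot N}N+2\nu-3\nu^2\Big)
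=\frac{g\big(\nu Z+(4-3\nu)\ddot N\big)}{2\nu^2N}>0,\\
\dot U&=\frac{2g\dot T}h+\frac{2g(T+g)}{h^3}>0 .
\end{align*}
(The first inequality is the concavity of $1/X$ as a function of $g$.) At $u_0$ we
have $g=1/\sqrt2$, $h=\sqrt2$ and $\nu=1-c$, so
\begin{equation}\label{TU}
T(u_0)=\frac{1+c}{\sqrt2\,(1-c)},\qquad U(u_0)=\frac{\sqrt2\,c}{1-c}.
\end{equation}
By \eqref{c}, $U\le U(u_0)<1$. Lemma \ref{Lfour} now shows that
\[
\dot P_1=\dot X<0,\qquad \dot P_2=\frac{1-U}{2\sqrt2}\dot X<0,\qquad
R_1=\frac{T-1}2,\qquad R_2=\frac{2U}{1-U}.
\]
Thus $\dot R_j>0$. As $u'(y)<0$, we conclude that $P_j'>0$ and $R_j'<0$ for $y>1$.

Because $u'(1)=0\ne u''(1)$, both $\lim_{y\downarrow1}R_j$ and $-Q_j''(1)/P_j''(1)$
equal $-\dot Q_j(u_0)/\dot P_j(u_0)$. By \eqref{TU} this is the number $\rho_j$ in
\eqref{rho}. Finally $\frac{1+i\sqrt3}2=z_0$, so $Q_j'(\sqrt3)=0$ by \eqref{crit}.
\end{proof}

\section{Proofs of Theorems \ref{Th1} and \ref{Th2}}

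By invariance it suffices to find the minimizers that lie in $\D$.

\medskip\noindent
{\bf Step 1: Minimizers exist, and those in $\D$ have $y\ge\frac45$.}
By \eqref{lower} and Lemma \ref{Ldual}(1),
\[
\W_{j,\rho}(z)\ge\theta\big(3-j;\tfrac{z+1}2\big)=\theta(3-j;z^*)
\ge\tfrac12\sqrt{\max(y,\Im z^*)} .
\]
By Lemma \ref{Ldual}(2), this tends to infinity as $y\to0$ or $y\to\infty$ in $\D$.
So the minimum over $\HH$ is attained.

Let $z\in\D$ be a minimizer. Then $z^*$ minimizes
\[
w\longmapsto\W_{j,\rho}(w^*)=\theta(3-j;w)+\rho\,\theta\big(j;\tfrac{w+1}2\big).
\]
By Lemma \ref{Lvert} and the inequalities $P_1',P_2'>0$, this function has a positive
vertical derivative wherever $\Im w>2$. Hence $\Im z^*\le2$, and
Lemma \ref{Ldual}(2) gives $y\ge\frac45$.

\medskip\noindent
{\bf Step 2: The case $0\le\rho\le\kappa_j$.}
By Step 1 and Proposition \ref{Phor}, a minimizer in $\D$ has $x=0$, and hence
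$y\ge1$. For $y>1$,
\[
\frac d{dy}\W_{j,\rho}(iy)=P_j'(y)\big(\rho-R_j(y)\big).
\]
By Theorem \ref{Th3}, $P_j'>0$, and $R_j$ decreases strictly from $\rho_j$ and
vanishes at $\sqrt3$. So the only minimizer in $\D$ is $z_{j,\rho}=iy_{j,\rho}$,
where
\[
y_{j,\rho}:=R_j^{-1}(\rho)\quad(0\le\rho<\rho_j),\qquad
y_{j,\rho}:=1\quad(\rho\ge\rho_j).
\]
The function $\rho\mapsto y_{j,\rho}$ is continuous and equals $\sqrt3$ at $\rho=0$.
On $[0,\rho_j)$ its derivative is $1/R_j'(y_{j,\rho})<0$.

\medskip\noindent
{\bf Step 3: The case $\rho\ge\kappa_j$.}
Now $1/\rho\le\kappa_{3-j}$, so Step 2 applies to $\W_{3-j,1/\rho}$. By \eqref{dual}
and $\D^*=\D$, the only minimizer of $\W_{j,\rho}$ in $\D$ is
\[
z_{j,\rho}=(iy)^*=\frac{y^2-1+2iy}{y^2+1},\qquad y=y_{3-j,1/\rho}.
\]
It equals $i$ when $\rho\le1/\rho_{3-j}$. As $\rho$ increases from $1/\rho_{3-j}$ to
$\infty$, the number $y$ increases strictly and continuously from $1$ towards
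$\sqrt3$. Then $z_{j,\rho}$ stays on the unit circle, and its real part increases
from $0$ towards $\frac12$.

\medskip
By \eqref{rho} we have $\rho_j<\kappa_j<1/\rho_{3-j}$. Steps 2 and 3 therefore give
all the assertions of Theorems \ref{Th1} and \ref{Th2}, with $\sigma_{j,a}=\rho_j$
and $\sigma_{j,b}=1/\rho_{3-j}$. \qed

\end{document}
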